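\documentclass[pre,onecolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\RE}{\mathcal{R}e\,}
\newcommand{\IM}{\mathcal{I}m\,}

\begin{document}

\title{Exchange correction to the Lindhard function of a three-dimensional Fermi gas in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the first-order Coulomb correction to the Lindhard function of a three-dimensional gas of spin-$1/2$ fermions at zero temperature, for arbitrary momentum transfer and arbitrary complex energy. The result is a finite combination of logarithms, dilogarithms and trilogarithms. Its imaginary part on the real axis requires only logarithms and real dilogarithms. This gives the dynamic exchange local-field factor, and the exact-exchange kernel of the uniform gas, with no remaining integration.
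\end{abstract}

\maketitle

\section{Introduction}

Screening, plasmons and particle-hole excitations in an electron gas are all described by its density response function. For noninteracting fermions this is the Lindhard function~\cite{lindhard,stern}. Its closed forms in one, two and three dimensions are derived in Ref.~\cite{mihaila} as a starting point for the study of interacting systems. The next term in perturbation theory is the exchange correction, $\chi_1(q,\omega)$~\cite{dubois,geldart}. It is the leading correction to the random-phase approximation (RPA), and it determines the exact-exchange kernel of time-dependent density-functional theory~\cite{colonna}.

The exchange correction is defined by a six-dimensional integral. In the static limit, Engel and Vosko~\cite{ev} reduced it to single quadratures. Glasser~\cite{glasser} expressed it through polylogarithms for $q\le 2k_F$, and Qian~\cite{qian1} gave a complete derivation for all $q$. At nonzero frequency, Devreese, Brosens and Lemmens~\cite{dbl} reduced it to a double integral. Holas, Aravind and Singwi~\cite{has} obtained its imaginary part as a single integral, so that the real part follows from a second, dispersion, integral. Qian~\cite{qian2} later found a simpler single integral for the imaginary part, and Richardson and Ashcroft~\cite{ra} treated imaginary frequencies. A recent survey~\cite{kukkonen} records an explicit expression only for $\omega=0$, and we know of no expression for the dynamic function that is free of quadratures.

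The purpose of this paper is to supply one, thereby carrying the three-dimensional closed form of Ref.~\cite{mihaila} one order further in the interaction. The result is given by Eqs.~\eqref{eq:main} and~\eqref{eq:h}, together with Eqs.~\eqref{eq:Jclosed} and~\eqref{eq:Vclosed}. Its imaginary part is Eq.~\eqref{eq:Im}. We use the cylindrical coordinates of the earlier work. The new step is to let the radii of the two Fermi spheres vary independently. A scaling relation then brings the vertex diagram onto the Fermi surfaces, where its square root can be removed by a total derivative, in the spirit of the integration-by-parts method for Feynman integrals~\cite{ibp}. We do not treat one or two dimensions.

\section{Dielectric function beyond RPA}
\label{sec:basics}

We write the dielectric function in terms of the proper response function, $\chi$, as
\begin{equation}
\varepsilon(q,\omega)=1-\frac{4\pi e^2}{q^2}\,\chi(q,\omega)\>,\qquad \chi=\chi_0+\chi_1+O(e^4)\>.
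\end{equation}
The exact-exchange kernel is $f_x=\chi_1/\chi_0^2$, and the exchange local-field factor is $G_x=-q^2f_x/(4\pi e^2)$. Since $\chi_0$ is elementary, a closed form for $\chi_1$ gives both.

From now on momenta are measured in units of $k_F$, and the energy is $\nu=\hbar\omega/\epsilon_F$. The density is $N_3=k_F^3/(3\pi^2)$, and the coupling constant is $\lambda=me^2/(\pi\hbar^2k_F)$. Let
\begin{equation}
n_\kk=\Theta(1-k)\>,\qquad \Delta_\kk=n_{\kk-\qq/2}-n_{\kk+\qq/2}\>,\qquad \Omega_\kk=\nu-2\,\kk\cdot\qq\>.
\end{equation}
Then we have
\begin{align}
\chi_0&=\frac{2k_F^3}{\epsilon_F}\int\!\frac{\dd^3k}{(2\pi)^3}\,\frac{\Delta_\kk}{\Omega_\kk}\>,\\
\chi_1&=\frac{4\pi e^2k_F^4}{\epsilon_F^2}\int\!\frac{\dd^3k\,\dd^3k'}{(2\pi)^6}\,
\frac{\Delta_\kk\Delta_{\kk'}}{|\kk-\kk'|^2}\Bigl(\frac1{\Omega_\kk}-\frac1{\Omega_{\kk'}}\Bigr)^2\>.
\label{eq:def}
\end{align}
Equation~\eqref{eq:def} is the standard sum of two self-energy diagrams and one vertex diagram~\cite{dubois,has}. It is Eq.~(4) of Ref.~\cite{qian1}, symmetrized in $\kk$ and $\kk'$. Physical energies correspond to $\nu\to\nu+\ii0$.

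We take $\qq$ along the third axis and use the coordinate $z=\nu/(2q)-k_3$, so that $\Omega_\kk=2qz$. The function $\Delta_\kk$ is the difference of the indicator functions of two unit balls, $\mathcal B_x$ and $\mathcal B_y$, centered on the $z$ axis at
\begin{equation}
x=\frac{\nu-q^2}{2q}\>,\qquad y=\frac{\nu+q^2}{2q}\>.
\end{equation}
We note that $y-x=q$ and $y^2-x^2=\nu$. Hence
\begin{equation}
\chi_1=\frac{N_3}{\epsilon_F}\,\frac{3\lambda}{32q^2}\,\bigl[K(x,x)+K(y,y)-2K(x,y)\bigr]\>,
\label{eq:chiK}
\end{equation}
with
\begin{equation}
K(x,y)=\frac1{\pi^2}\int_{\mathcal B_x}\!\dd^3k\int_{\mathcal B_y}\!\frac{\dd^3k'}{|\kk-\kk'|^2}\Bigl(\frac1z-\frac1{z'}\Bigr)^2\>.
\label{eq:K}
\end{equation}
At fixed $q>0$, $\chi_1$ is analytic in $\nu$ outside the real segment $|\nu|\le q^2+2q$. It is therefore enough to calculate it for large real $\nu$ of either sign, where $1/z$ and $1/z'$ are smooth on both balls.

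For real $p$ we introduce the notations
\begin{equation}
\Lambda(p)=\log\Bigl|\frac{p+1}{p-1}\Bigr|\>,\qquad
\phi(p)=2+\frac{1-p^2}{p}\,\Lambda(p)\>,\qquad
g(p)=2p\,\Lambda(p)+2\log|p^2-1|\>.
\end{equation}
The function $\Lambda$ is odd, $\phi$ and $g$ are even and continuous, and $g'=2\Lambda$. For complex $c\notin[-1,1]$ we write $\ell(c)=\log[(c+1)/(c-1)]$. All logarithms and polylogarithms, $\Li_n(\zeta)=\sum_{j\ge1}\zeta^j/j^n$, are taken on their principal branches.

\section{Exchange integral for two Fermi spheres}
\label{sec:exchange}

Expanding the square in Eq.~\eqref{eq:K}, we have
\begin{equation}
K(x,y)=S(x,y)+S(y,x)-2\,T(x,y)\>,
\end{equation}
where the self-energy term, $S(x,y)$, contains the factor $1/z^2$, and the vertex term, $T$, contains $1/(zz')$. In this section $q=y-x$ and $\nu=y^2-x^2$ always refer to the pair of balls under consideration, so both vanish for coincident centers.

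\subsection{Self-energy term}

Let $p$ be the distance from $\kk$ to the center of $\mathcal B_y$. By Eq.~\eqref{eq:ball}, the $\kk'$ integral equals $\pi\phi(p)$. On the slice of $\mathcal B_x$ at height $z$, $p^2$ runs from $(z-y)^2$ to
\begin{equation}
p_z^2=1+\nu-2qz\>.
\end{equation}
These two limits coincide at $z=x\pm1$. An integration by parts gives
\begin{equation}
S(x,y)=\int_{x-1}^{x+1}\frac{\dd z}{z^2}\int_{(z-y)^2}^{p_z^2}\!\phi(p)\,\dd(p^2)
=-2\int_{x-1}^{x+1}\frac{\dd z}{z}\,\bigl[q\,\phi(p_z)+(z-y)\,\phi(z-y)\bigr]\>.
\label{eq:S}
\end{equation}

\subsection{Vertex term}

We now allow the balls to have radii $r$ and $r'$, and set $s=r^2-x^2$ and $t=r'^2-y^2$. Their slices at heights $z$ and $z'$ are discs with squared radii
\begin{equation}
A(z)=s+2xz-z^2\>,\qquad B(z')=t+2yz'-z'^2\>.
\end{equation}
With $\delta=z-z'$, Eq.~\eqref{eq:ring} gives
\begin{equation}
T=\int_{x-r}^{x+r}\!\dd z\int_{y-r'}^{y+r'}\!\dd z'\,\frac{I}{zz'}\>,\qquad
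I=\int_0^{A(z)}\!\!\dd A\int_0^{B(z')}\!\frac{\dd B}{W}\>,
\end{equation}
where
\begin{equation}
W^2=(A+B+\delta^2)^2-4AB=(A-B+\delta^2)^2+4B\delta^2\>.
\label{eq:W}
\end{equation}
We need only the derivatives of $I$ with respect to its upper limits,
\begin{equation}
I_A=\log\frac{B-A+\delta^2+W}{2\delta^2}\>,\qquad I_B=\log\frac{A-B+\delta^2+W}{2\delta^2}\>.
\end{equation}
Since $W\le A+B+\delta^2$, we have $0\le I_A\le\log(1+B/\delta^2)$, and similarly for $I_B$. Also, $I$ vanishes when $A=0$ or $B=0$. Therefore $T$ may be differentiated under the integral sign, with no boundary terms.

If all lengths are multiplied by a common factor, $T$ is multiplied by its square. Regarding $T$ as a function of $(s,t,x,y)$, we obtain the scaling relation
\begin{equation}
2T=2s\,\partial_sT+x\,\partial_xT+2t\,\partial_tT+y\,\partial_yT\>.
\end{equation}
For $r=r'=1$ it follows that
\begin{equation}
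K(x,y)=H(x,y)+H(y,x)\>,\qquad H(x,y)=S(x,y)-y\,\partial_yT-2(1-y^2)\,V\>,\qquad V=\partial_tT\>.
\label{eq:KH}
\end{equation}
The derivative with respect to $y$ is simple, because $\partial_yB=2z'$ cancels one denominator. Writing $I_B=\int_0^{A(z)}\dd A/W$ and using Eq.~\eqref{eq:sphere}, we find
\begin{equation}
\partial_yT=2\int_{x-1}^{x+1}\frac{\dd z}{z}\int_{(z-y)^2}^{p_z^2}\frac{\Lambda(p)}{p}\,\dd(p^2)
=2\int_{x-1}^{x+1}\frac{\dd z}{z}\,\bigl[g(p_z)-g(z-y)\bigr]\>.
\label{eq:Ty}
\end{equation}

To calculate $V=\iint\dd z\,\dd z'\,I_B/(zz')$, we divide $\mathcal B_x$ into shells of radius $r$:
\begin{equation}
V=\int_0^1\dd(r^2)\,Z(r)\>,\qquad Z(r)=\int_{x-r}^{x+r}\!\dd z\int_{y-1}^{y+1}\frac{\dd z'}{zz'\,W}\>.
\label{eq:VZ}
\end{equation}
Here $W$ is evaluated at $A(z)$ and $B(z')$, with $r'=1$. The difference of the two quadratics at the same argument is linear,
\begin{equation}
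E(z)=A(z)-B(z)=s-t-2qz\>.
\end{equation}
At fixed $A$ and $B$, direct differentiation gives $\delta\,\partial_\delta I_B=(B-A+\delta^2)/W-1$. We also have $\partial_AI_B=1/W$ and $A(z')=A(z)-\delta A'(z)-\delta^2$. Combining these relations, and then exchanging the two spheres, we obtain
\begin{equation}
\frac{\dd I_B}{\dd z}=-\frac1\delta\Bigl[\frac{E(z')}{W}+1\Bigr]\>,\qquad
\frac{\dd I_A}{\dd z'}=-\frac1\delta\Bigl[\frac{E(z)}{W}-1\Bigr]\>.
\end{equation}
For equal radii, a derivative of this form appears in Eq.~(38) of Ref.~\cite{qian2}. We now use $E(z')/z'-E(z)/z=(s-t)\,\delta/(zz')$ to arrive at the identity
\begin{equation}
\frac{s-t}{zz'\,W}=\frac{z+z'}{zz'\,(z'-z)}-\frac{\dd}{\dd z}\frac{I_B}{z'}+\frac{\dd}{\dd z'}\frac{I_A}{z}\>.
\label{eq:key}
\end{equation}

We integrate Eq.~\eqref{eq:key} over the rectangle in Eq.~\eqref{eq:VZ}, with the strip $|\delta|<\tau$ removed, and let $\tau\to0$. For distinct spheres the left-hand side is absolutely integrable, by Eq.~\eqref{eq:sphere}. The total derivatives give nothing on the sides of the rectangle, because $I_B=0$ at $A=0$ and $I_A=0$ at $B=0$.

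They also give nothing on the edges of the strip. At fixed $z'$, the first derivative leaves the difference of $I_B/z'$ at $z=z'\pm\tau$, where $I_B$ is extended by zero to $A<0$. These two points have the same $B$ and $\delta^2$, and their values of $A$ differ by $O(\tau)$. By Eq.~\eqref{eq:W}, $\partial_AI_B=1/W\le1/(2\tau\sqrt B)$, so the difference is bounded by a constant times the integrable function $B(z')^{-1/2}$. It tends to zero wherever $B(z')>0$ and $E(z')\ne0$, since $W$ then stays away from zero. Dominated convergence applies, and the second derivative is treated in the same way.

Only the principal value of the rational term remains. With $s-t=r^2-1+\nu$, we obtain
\begin{equation}
(r^2-1+\nu)\,Z(r)=\mathcal P\!\iint\dd z\,\dd z'\,\frac{z+z'}{zz'(z'-z)}=-\int_{x-r}^{x+r}\frac{\dd z}{z}\,f(z)\>,
\label{eq:Z}
\end{equation}
where
\begin{equation}
f(z)=\ell(y)-2\Lambda(y-z)\>.
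\end{equation}
We insert Eq.~\eqref{eq:Z} in Eq.~\eqref{eq:VZ} and integrate first over $(z-x)^2<r^2<1$. For large $|\nu|$ this gives
\begin{equation}
V=\int_{x-1}^{x+1}\frac{\dd z}{z}\,f(z)\,\log\Bigl[1-\frac{A(z)}{\nu}\Bigr]\>,
\label{eq:V}
\end{equation}
where from now on $A(z)=1-(z-x)^2$.

For coincident centers we stop the integration at $r^2=1-\tau$. The coefficient of $\log\tau$ is then the integral in Eq.~\eqref{eq:Z}. It vanishes at $r=1$, because the kernel is antisymmetric, and is $O(\tau\log\tau)$ nearby. Hence
\begin{equation}
V\big|_{y=x}=\int_{x-1}^{x+1}\frac{\dd z}{z}\,f(z)\,\log\frac{A(z)}{4}\>,
\label{eq:V0}
\end{equation}
where the constant inside the logarithm is immaterial for the same reason.

\subsection{Sum of the diagrams}

Equations~\eqref{eq:S}, \eqref{eq:KH} and~\eqref{eq:Ty} give
\begin{equation}
H(x,y)=-2\int_{x-1}^{x+1}\frac{\dd z}{z}\Bigl\{q\,\phi(p_z)+(z-y)\,\phi(z-y)+y\bigl[g(p_z)-g(z-y)\bigr]\Bigr\}-2(1-y^2)\,V\>.
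\label{eq:H}
\end{equation}
There are two cases to consider.

\begin{itemize}
\item Coincident centers: Here $p_z=1$. We set $z=x+\rho$ and $u_\pm=\log[(1\pm\rho)/2]$, so that
\begin{equation*}
\Lambda(\rho)=u_+-u_-\>,\qquad \log(A/4)=u_++u_-\>,\qquad g(1)-g(\rho)=-2\bigl[(1+\rho)u_++(1-\rho)u_-\bigr]\>.
\end{equation*}
We introduce the notations
\begin{equation}
D(x)=\Li_2\Bigl(\frac2{1+x}\Bigr)-\Li_2\Bigl(\frac2{1-x}\Bigr)\>,\qquad
Y(x)=\Li_3\Bigl(\frac2{1+x}\Bigr)+\Li_3\Bigl(\frac2{1-x}\Bigr)\>.
\end{equation}
With $\ell=\ell(x)$, Eqs.~\eqref{eq:pLambda}--\eqref{eq:landen} give
\begin{equation}
\int_{-1}^1\frac{\rho\,\phi(\rho)}{x+\rho}\,\dd\rho=2-2x\ell-\frac{1-x^2}{2}\,\ell^2\>,\qquad
\int_{-1}^1\frac{g(1)-g(\rho)}{x+\rho}\,\dd\rho=2D-x\ell^2\>,
\end{equation}
and $V=-\ell D-4Y$. Hence
\begin{equation}
H(x,x)=-4+4x\ell+(1+x^2)\,\ell^2-4xD+2(1-x^2)(\ell D+4Y)\>.
\label{eq:H0}
\end{equation}
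At large $x$ the terms of order $x^0$ and $x^{-2}$ cancel, leaving $8/(27x^4)$. This agrees with the direct expansion of Eq.~\eqref{eq:K}.

\item Displaced centers: We let $P=\sqrt{1+\nu}$. In the terms containing $p_z$ we change variables to $p=p_z$. The measure $\dd z/z$ becomes $2p\,\dd p/(P^2-p^2)$ on $|q-1|<p<q+1$, and the lower limit may be replaced by $q-1$ because the integrand is odd. In the other terms we use $p=y-z$, and the measure becomes $\dd p/(y-p)$ on $q-1<p<q+1$. We introduce
\begin{equation}
M=\int_{q-1}^{q+1}\!\Lambda(p)\,\dd p\>,\qquad
J(c)=\int_{q-1}^{q+1}\frac{\Lambda(p)}{c-p}\,\dd p\>,\qquad
\bar J(c)=\int_{q-1}^{q+1}\frac{\log|p^2-1|}{c-p}\,\dd p\>.
\end{equation}
Partial fractions and Eq.~\eqref{eq:pLambda} give
\begin{align}
q\int_{q-1}^{q+1}\frac{2p\,\phi(p)}{P^2-p^2}\,\dd p&=2q\bigl[\ell(x)+M\bigr]-\frac{q\nu}{P}\bigl[J(P)-J(-P)\bigr]\>,\\
\int_{q-1}^{q+1}\frac{p\,\phi(p)}{y-p}\,\dd p&=-2+2y\,\ell(x)+\Bigl(y+\frac q2\Bigr)M+(1-y^2)J(y)\>,\\
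\int_{q-1}^{q+1}\frac{g(p)}{c-p}\,\dd p&=-2M+2c\,J(c)+2\bar J(c)\>.
\end{align}
We use the last line at $c=P$, $-P$ and $y$, and obtain
\begin{align}
H(x,y)={}&-4+4x\,\ell(x)+\frac{3\nu}{q}M-\Bigl(4yP-\frac{2q\nu}{P}\Bigr)\bigl[J(P)-J(-P)\bigr]+2(1+y^2)J(y)
\notag\\
&-4y\bigl[\bar J(P)+\bar J(-P)-\bar J(y)\bigr]-2(1-y^2)V\>.
\label{eq:Hxy}
\end{align}
\end{itemize}

The reflection $z\to-z$ shows that $H(y,x)=H(-y,-x)$, and $(x,y)\to(-y,-x)$ is the substitution $\nu\to-\nu$. Thus the bracket in Eq.~\eqref{eq:chiK} is twice the sum of $H(x,x)-H(x,y)$ over $\pm\nu$. The term containing $M$ is odd in $\nu$ and drops out. We obtain
\begin{equation}
\chi_1(q,\nu)=\frac{N_3}{\epsilon_F}\,\frac{3\lambda}{16q^2}\,\bigl[h(q,\nu)+h(q,-\nu)\bigr]\>,
\label{eq:main}
\end{equation}
with
\begin{align}
h(q,\nu)={}&(1+x^2)\,\ell(x)^2-4xD(x)+2(1-x^2)\bigl[\ell(x)D(x)+4Y(x)\bigr]
\notag\\
&+\Bigl(4yP-\frac{2q\nu}{P}\Bigr)\bigl[J(P)-J(-P)\bigr]-2(1+y^2)J(y)
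\notag\\
&+4y\bigl[\bar J(P)+\bar J(-P)-\bar J(y)\bigr]+2(1-y^2)\,V\>.
\label{eq:h}
\end{align}
This expression is even in $P$. For complex $\nu$ we understand the $z$ integrals as integrals over the real variable $z-x$. Then Eq.~\eqref{eq:h} is analytic in $\nu$ outside a bounded real segment, and so Eq.~\eqref{eq:main} holds for all nonreal $\nu$.

\section{Static response function}
\label{sec:static}

The known static result provides a test of Eq.~\eqref{eq:h}. We carry it out for $q>2$, where $\nu=0$ lies outside the particle-hole continuum. Let $Q=q/2$ and $L=\Lambda(Q)$. At $\nu=0$ we have $x=-Q$, $y=Q$ and $P=1$. Differentiating with respect to $L$, and using Eq.~\eqref{eq:landen}, we find
\begin{equation}
D(Q)=\int_0^L l\coth\frac l2\,\dd l\>,\qquad LD(Q)+4Y(Q)=-\int_0^Ll\,(L-l)\coth\frac l2\,\dd l\>.
\end{equation}

In the remaining terms we substitute $z=-(Q-1)e^l$, with $0<l<L$. Then
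\begin{equation}
f=2\log\frac{\cosh(l/2)}{\cosh[(L-l)/2]}
\end{equation}
is odd under $l\to L-l$, whereas $\log A-l$ is even. In particular, $\int f\,\dd z/z$ is $O(\nu)$ near $\nu=0$, so the term in Eq.~\eqref{eq:V} proportional to $\log(-\nu)$ vanishes in the limit. We obtain
\begin{equation}
V=-\int_0^Ll\,(L-l)\tanh\frac l2\,\dd l\>,\qquad J(Q)=-\frac{L^2}{2}\>,\qquad
\bar J(Q)=-2L\log q+\int_0^Ll\tanh\frac l2\,\dd l\>.
\end{equation}
The four integrals at $c=\pm1$ combine into a total derivative,
\begin{equation}
J(1)-J(-1)+\bar J(1)+\bar J(-1)=-2\bigl[\log(p+1)\log(p-1)\bigr]_{q-1}^{q+1}=-2L\log q\>.
\end{equation}
Since $\coth(l/2)+\tanh(l/2)=2\coth l$, the above gives
\begin{equation}
h(q,0)=2(1+Q^2)L^2-8Q\int_0^Ll\coth l\,\dd l-4(1-Q^2)\int_0^Ll\,(L-l)\coth l\,\dd l\>.
\end{equation}
After the change of variable $l\to(1-Q)^2e^{2l}$, Eq.~\eqref{eq:main} becomes Eq.~(3) of Ref.~\cite{qian1}, which is shown there to equal the Engel-Vosko function. In particular, $h\to-2\pi^2/3$ as $q\to2$, which corresponds to the known value $G_x=\pi^2/6$~\cite{kukkonen}.

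\section{First-order Lindhard function}
\label{sec:dynamic}

\subsection{Complex energies and the real part}

It remains to evaluate $J$, $\bar J$ and $V$. We take $\nu$ nonreal, so that $y$, $P$ and $P'=\sqrt{1-\nu}$ are nonreal as well.

For $a=\pm1$ and nonreal $c$, the ratio $(p-a)/(c-a)$ is real only at $p=a$, where it vanishes. No branch cut is met as $p$ runs along the real axis. Differentiation with respect to $p$ then verifies that
\begin{equation}
J(c)=j_{+1}(c)-j_{-1}(c)\>,\qquad \bar J(c)=-j_{+1}(c)-j_{-1}(c)\>,\qquad
j_a(c)=\Bigl[\Li_2\Bigl(\frac{p-a}{c-a}\Bigr)+\log|p-a|\,\log\frac{c-p}{c-a}\Bigr]_{p=q-1}^{p=q+1}\>.
\label{eq:Jclosed}
\end{equation}

To calculate $V$, we use $p=y-z$ in Eq.~\eqref{eq:V}. For $a=\pm1$ and $b=q\pm P'$ we introduce
\begin{equation}
\alpha=\log|p-a|-\frac12\log(y-a)\>,\qquad \beta=\log\frac{b-p}{b-q-1}\>.
\end{equation}
We have $f=2\sum_aa\,\alpha$. We also have $\log(1-A/\nu)=\sum_b\beta$, since both sides are continuous logarithms of the same function and vanish at $p=q+1$. Next we write $2\alpha\beta=\alpha^2+\beta^2-(\alpha-\beta)^2$, a standard device~\cite{lewin}. The term $\beta^2$ cancels in the sum over $a$, and therefore
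\begin{equation}
V=\sum_{a,b}a\int_{q-1}^{q+1}\frac{\dd p}{y-p}\,\bigl[\alpha^2-(\alpha-\beta)^2\bigr]\>.
\label{eq:Vsq}
\end{equation}
We define
\begin{equation}
F(\sigma,\zeta)=\sigma^2\log(1-\zeta)+2\sigma\,\Li_2(\zeta)-2\,\Li_3(\zeta)\>,
\end{equation}
which satisfies $\dd F=\sigma^2\,\dd\log(1-\zeta)$ whenever $\dd\sigma=\dd\zeta/\zeta$. We apply it with the arguments
\begin{equation}
\zeta_1=\frac{p-a}{y-a}\>,\qquad \zeta_2=\frac{p-a}{p-b}\>,\qquad \zeta_3=\frac{(p-a)(y-b)}{(p-b)(y-a)}\>.
\end{equation}
These satisfy $1-\zeta_3=(1-\zeta_1)(1-\zeta_2)$, and
\begin{equation*}
\frac{\dd\zeta_1}{\zeta_1}=\dd\alpha\>,\qquad \frac{\dd\zeta_2}{\zeta_2}=\frac{\dd\zeta_3}{\zeta_3}=\dd(\alpha-\beta)\>,\qquad
\dd\log(1-\zeta_1)=-\frac{\dd p}{y-p}\>.
\end{equation*}
Hence, we obtain
\begin{equation}
V=\sum_{a=\pm1}\ \sum_{b=q\pm P'}a\,\Bigl[F(\alpha-\beta,\zeta_3)-F(\alpha-\beta,\zeta_2)-F(\alpha,\zeta_1)
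+\eta\,(\alpha-\beta-\log\zeta_3)^2\Bigr]_{p=q-1}^{p=q+1}\>,
\label{eq:Vclosed}
\end{equation}
where
\begin{equation}
\eta=\log(1-\zeta_1)+\log(1-\zeta_2)-\log(1-\zeta_3)\in\{0,\pm2\pi\ii\}\>.
\end{equation}

The last term in Eq.~\eqref{eq:Vclosed} is a branch correction of the kind used in one-loop integrals~\cite{thv}. It is piecewise constant, so the bracket has the derivative required by Eq.~\eqref{eq:Vsq}. We must still check that the bracket is continuous in $p$:
\begin{enumerate}
\item[i)] The arguments $\zeta_1$ and $\zeta_2$ are real only at $p=a$. There all three functions $F$ tend to zero.
\item[ii)] Near points where $\zeta_3$ is zero or negative, we have $\eta=0$. Indeed, the phases of $1-\zeta_1$ and $1-\zeta_2$ lie in $(-\pi,\pi)$, and at such a point they add up to a multiple of $2\pi$, hence to zero. The singularities of $\alpha$ and $\log\zeta_3$ therefore do not affect the last term.
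\item[iii)] The argument $\zeta_3$ never equals 1, but it can cross the cut $(1,\infty)$. If $\log(1-\zeta_3)$ jumps by $\kappa=\pm2\pi\ii$, then $\Li_2$ jumps by $-\kappa\log\zeta_3$ and $\Li_3$ by $-\frac12\kappa\log^2\zeta_3$. Thus $F$ jumps by $\kappa\,(\alpha-\beta-\log\zeta_3)^2$. Since $\eta$ jumps by $-\kappa$, the two discontinuities cancel.
\end{enumerate}
This establishes Eq.~\eqref{eq:Vclosed}. For $q=2$ and $a=1$, the lower endpoint has $p=a$, and the brackets in Eqs.~\eqref{eq:Jclosed} and~\eqref{eq:Vclosed} take their limiting value, zero.

Equations~\eqref{eq:main}, \eqref{eq:h}, \eqref{eq:Jclosed} and~\eqref{eq:Vclosed} give $\chi_1$ in closed form for every $q>0$ and every nonreal $\nu$, including the imaginary axis. At physical energies, $\RE\chi_1$ is the real part of the same expression at $\nu+\ii0$, and no dispersion integral is needed.

\subsection{Imaginary part}

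For the imaginary part it is simpler to return to Eq.~\eqref{eq:H}. Let $\nu$ be real, with $\nu\ne0,\pm1$ and $x^2,y^2\ne1$. We write $s=1-x^2$, $t=1-y^2$, $\Theta_x=\Theta(s)$ and $\Theta_y=\Theta(t)$. At $\nu+\ii0$ the three factors in Eq.~\eqref{eq:V} become
\begin{equation}
\mathcal P\frac1z-\ii\pi\delta(z)\>,\qquad f_R(z)-\ii\pi\Theta_y\>,\qquad
\log\Bigl|1-\frac A\nu\Bigr|+\ii\pi\,\Theta(\nu)\,\Theta(A-\nu)\>,
\end{equation}
where $f_R(z)=\Lambda(y)-2\Lambda(y-z)$. The product is well defined, because the second and third factors are smooth at $z=0$.

The imaginary part of the third factor is present only for $0<\nu<1$, on the interval $|z-x|<P'$. This interval contains $z=0$ precisely when $t>0$. Its contribution to $\IM V$ is
\begin{equation}
\pi\,\mathcal P\!\int_{x-P'}^{x+P'}\frac{\dd z}{z}\,f_R(z)-\pi^3\,\Theta_y\>.
\label{eq:spur}
\end{equation}
We show that this vanishes. The map $z\to-t/z$ exchanges the two endpoints and changes the sign of $f_R$. For $t<0$ it maps the interval onto itself, so the integral is zero. For $t>0$ it maps the interval onto its complement, so the integral is half of the integral over the whole real line. The latter equals $2\pi^2$, by Eq.~\eqref{eq:line}. In both cases Eq.~\eqref{eq:spur} is zero.

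For the other contributions we introduce the combination of real dilogarithms
\begin{equation}
R(c,P)=\sum_\pm\RE\Bigl[\Li_2\Bigl(\frac{c+1}{c\pm P}\Bigr)-\Li_2\Bigl(\frac{c-1}{c\pm P}\Bigr)\Bigr]\>,
\end{equation}
which is odd in $c$. The special case $R(c,1)$ already occurs in the one-quadrature formula; see Appendix~A of Ref.~\cite{uimonen}. We note that $P^2=y^2+s$ and $P'^2=x^2+t$, so $P$ is real when $\Theta_x=1$, and $P'$ is real when $\Theta_y=1$. Using $f_R(0)=-\Lambda(y)$, $1-A(0)/\nu=-t/\nu$ and Eq.~\eqref{eq:R}, we obtain
\begin{equation}
\IM V=\pi\Theta_x\,\Lambda(y)\log\Bigl|\frac t\nu\Bigr|-\pi\Theta_y\Bigl[\Lambda(x)\log\Bigl|\frac t\nu\Bigr|-R(x,P')\Bigr]\>.
\end{equation}
For coincident centers, Eq.~\eqref{eq:V0} gives in the same way $\IM V=\pi\Theta_xR(x,1)$.

In the first term of Eq.~\eqref{eq:H}, only the pole at $z=0$ contributes, and there $p_z=P$. With the notation
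\begin{equation}
U(c,P)=c\,\bigl[g(P)-g(c)-\phi(c)\bigr]-(P^2-c^2)\,R(c,P)\>,
\end{equation}
we find
\begin{align}
\IM H(x,x)&=2\pi\Theta_x\,U(x,1)\>,\\
\IM H(x,y)&=2\pi\Theta_x\bigl\{q\,\phi(P)+y\,[g(P)-g(y)-\phi(y)]\bigr\}-2t\,\IM V\>.
\end{align}
The second term in Eq.~\eqref{eq:main} is evaluated at $-\nu-\ii0$, so its imaginary part enters with the opposite sign. Collecting the coefficients of $\Theta_x$ and $\Theta_y$, we obtain
\begin{equation}
\IM\chi_1(q,\nu)=\frac{N_3}{\epsilon_F}\,\frac{3\pi\lambda}{8q^2}\,\bigl[\Theta(1-x^2)\,w(q,\nu)-\Theta(1-y^2)\,w(q,-\nu)\bigr]\>,
\label{eq:Im}
\end{equation}
with
\begin{equation}
w(q,\nu)=U(x,1)-U(y,P)-q\,\phi(P)+\Lambda(y)\Bigl[(1-y^2)\log\Bigl|\frac{1-y^2}{\nu}\Bigr|-(1-x^2)\log\Bigl|\frac{1-x^2}{\nu}\Bigr|\Bigr]\>.
\label{eq:w}
\end{equation}
The two step functions define the same kinematic regions as for $\IM\chi_0$. Two limits follow directly.

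\begin{itemize}
\item Edges of the continuum: As $x\to\pm1$ from inside, we have $P\to|y|$, $U(x,1)\to\mp2$ and $U(y,P)\to-y\,\phi(y)$. Hence
\begin{equation}
w\to\pm\bigl[\phi(q\pm1)-2\bigr]\>.
\end{equation}
These are the discontinuities of $\IM\chi_1$ discussed in Ref.~\cite{has}. Their values agree with Eqs.~(66) and~(67) of Ref.~\cite{qian2}.

\item Low energy, $0<q<2$: As $\nu\to0$, the coefficients of $\nu\log|\nu|$ in $\phi(P)$, $g(P)$ and $(P^2-y^2)R(y,P)$ are $1$, $-1$ and $-q/2$, respectively. Thus $U(y,P)$ has no such term, and the last term of Eq.~\eqref{eq:w} contributes $\Lambda(q/2)$. We obtain
\begin{equation}
\IM\chi_1(q,\nu)=\frac{N_3}{\epsilon_F}\,\frac{3\pi\lambda}{4q^2}\,\Bigl[\log\frac{2+q}{2-q}-q\Bigr]\,\nu\log|\nu|+O(\nu)\>.
\end{equation}
This confirms the $\omega\log\omega$ behavior announced in Ref.~\cite{qian2} and gives its coefficient.
\end{itemize}

\appendix

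\section{Useful integrals}

The average of $|\kk-\kk'|^{-2}$ over two coaxial rings, with squared radii $A$ and $B$ and separation $\delta$, is
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}\frac{\dd\varphi}{A+B+\delta^2-2\sqrt{AB}\cos\varphi}=\frac1W\>.
\label{eq:ring}
\end{equation}
For a point $\kk$ at distance $p$ from the center of $\mathcal B_y$, the surface and volume integrals are
\begin{align}
\int_{y-1}^{y+1}\frac{\dd z'}{W}&=\int_{-1}^1\frac{\dd\mu}{1+p^2-2p\mu}=\frac{\Lambda(p)}{p}\>,
\label{eq:sphere}\\
\int_{\mathcal B_y}\frac{\dd^3k'}{|\kk-\kk'|^2}&=\frac{2\pi}{p}\int_0^1k\,\dd k\,\log\Bigl|\frac{p+k}{p-k}\Bigr|=\pi\,\phi(p)\>.
\label{eq:ball}
\end{align}

The following integrals enter Sec.~\ref{sec:exchange}. The primitives of $\Lambda$ and $p\Lambda$ are $\frac12g$ and $p+\frac12(p^2-1)\Lambda$, which give, for $q\ge0$,
\begin{equation}
\int_{q-1}^{q+1}p\,\Lambda(p)\,\dd p=2+\frac q2\int_{q-1}^{q+1}\Lambda(p)\,\dd p\>.
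\label{eq:pLambda}
\end{equation}
Expanding in powers of $(1\pm\rho)/2$ at large $x$, we find
\begin{equation}
\int_{-1}^1\frac{\dd\rho}{x+\rho}\,\log^n\frac{1\pm\rho}{2}=\mp(-1)^n\,n!\ \Li_{n+1}\Bigl(\frac2{1\mp x}\Bigr)\>.
\end{equation}
Together with Landen's identity~\cite{lewin}, this gives
\begin{equation}
\int_{-1}^1\frac{\Lambda(\rho)}{x+\rho}\,\dd\rho=\Li_2\Bigl(\frac2{1+x}\Bigr)+\Li_2\Bigl(\frac2{1-x}\Bigr)=-\frac12\,\ell(x)^2\>.
\label{eq:landen}
\end{equation}

For the imaginary part, with $c$ and $P$ real, we use the primitive $-\RE\Li_2(z/c)$ of $z^{-1}\log|1-z/c|$ to obtain
\begin{equation}
\mathcal P\!\int_{-1}^1\frac{\log|P^2-\rho^2|}{c+\rho}\,\dd\rho=\Lambda(c)\log|P^2-c^2|-R(c,P)\>,
\label{eq:R}
\end{equation}
and, with symmetric limits at infinity,
\begin{equation}
\mathcal P\!\int_{-\infty}^\infty\frac{\dd z}{z}\,\log\Bigl|1-\frac zc\Bigr|=-\frac{\pi^2}{2}\,\mathrm{sgn}(c)\>.
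\label{eq:line}
\end{equation}

\end{document}
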